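\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\eps{\epsilon}
\def\dfn#1{\textit{\textbf{#1}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Lol}{Lol}

\begin{document}
\title{\bf Exact Bounds on Random Walk Eigenvalues\\ and Their Extremal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons and Oveis Gharan proved that the $k$th smallest eigenvalue of the normalized Laplacian of a connected graph with $n$ vertices is $\Omega(k^3/n^3)$. The best constant was known only for $k=2$, where Aksoy, Chung, Tait and Tobin showed that the minimum is $(54+o(1))/n^3$.

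We determine the minimum exactly, for all $k\ge2$ and $n$ such that $n/k$ exceeds an absolute constant. It is $\bigl(27/4+O(k/n)\bigr)k^3/n^3$. If $k$ does not divide $n$, it is attained by $k$ lollipops with a common end. If $k$ divides $n$, the minimizer is unique: it consists of $k$ lollipops hanging from a path when $k$ is even and from a cycle when $k$ is odd.

As a consequence, for large $n$ the unique graph with the longest relaxation time is the barbell whose cliques have $\lceil n/3\rceil$ vertices, which answers a question of Aksoy, Chung, Tait and Tobin. We also improve the universal bound on average return probabilities.
\end{abstract}

\tableofcontents

\section{Introduction}
The small eigenvalues of the normalized Laplacian measure how many ways a random walk has of staying trapped for a long time. Let $G$ be a connected simple graph with $n$ vertices, let $P$ be the transition matrix of simple (non-lazy) random walk on $G$, and let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of $I-P$. The main theorem of Lyons and Oveis Gharan \cite[Theorem 5.1]{LOG18} states that
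\begin{equation}\label{eq:LOG}
\lambda_k>\frac{(k-1)^3}{4000\,n^3}\qquad(2\le k\le n)\,.
\end{equation}
A ring of $k$ cliques joined by paths shows that the order of magnitude is right.

In this paper we find the least possible value of $\lambda_k$. For the combinatorial Laplacian, Friedman \cite{Fri96} solved this problem by passing to a spanning tree and cutting it into pieces. For the random walk one cannot pass to a spanning tree, since deleting an edge may raise the eigenvalues; indeed, almost all edges of the extremal graphs lie in large cliques. Our method is to show that the edges outside a well-chosen tree matter only within small dense clusters. This gives the right constant. We then show that any graph not built from pendant pieces of exactly the right size loses more than the errors in that argument. This gives the exact answer.

\subsection{Results}
Write $\alpha_k(n)$ for the minimum of $\lambda_k$ over connected simple graphs with $n$ vertices. A \dfn{rooted graph of order $m$} is a connected simple graph $J$ with a root $\partial$ and $m$ other vertices. Let $\theta(J)$ be the least eigenvalue of $I-P$ for the walk killed at $\partial$, and let $\theta_m$ be the minimum of $\theta(J)$ over rooted graphs of order $m$. The \dfn{lollipop} $\Lol(m,a)$ is a clique on $a$ vertices with a path of $m+1-a$ edges attached to one of them, rooted at the far end of the path. It has order $m$. A \dfn{comb} is obtained from a connected graph, its \dfn{base}, by identifying each vertex with the root of its own rooted graph, a \dfn{tooth}.

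Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ such that the following hold for all $m\ge m_0$ and $k\ge2$.
\begin{enumerate}[\rm i)]
\item The only rooted graph of order $m$ that attains $\theta_m$ is $\Lol\bigl(m,\lceil(2m+1)/3\rceil\bigr)$, and
\[
1/\theta_m=\tfrac4{27}\bigl(m+\tfrac23\bigr)^3+O(m)\,,\qquad \frac{27}{4(m+1)^3}<\theta_m<\frac{27}{4m^3}\,.
\]
\item If $km<n<k(m+1)$, then $\alpha_k(n)=\theta_m$. The minimum is attained by $k$ copies of this lollipop with a common root, together with $n-km-1$ leaves at that root.
\item If $n=k(m+1)$, then $\theta_{m+1}\le\alpha_k(n)<\theta_m$, and exactly one graph attains $\alpha_k(n)$. It is the comb whose base has $k$ vertices and is a path for even $k$ and a cycle for odd $k$, and all of whose teeth are $\Lol(m,a)$, where
\[
a=\lceil(2m+2)/3\rceil\ \text{ if }k\le3\,,\qquad a=\lceil(2m+1)/3\rceil\ \text{ if }k\ge4\,.
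\]
\end{enumerate}
In particular, $\alpha_k(n)=\frac{27k^3}{4n^3}\bigl(1+O(k/n)\bigr)$ for all $n>m_0k$.
\end{theorem}

Some lower bound on $m$ is necessary: the $5$-cycle has $\lambda_3=1-\cos(2\pi/5)<1=\theta_1$, so (ii) fails for $m=1$. We have not computed $m_0$, and our proof would give a very large value. The heart of the theorem is a count of small eigenvalues.

\begin{theorem}\label{thm:count}
Let $m\ge m_0$. A connected simple graph with $n\ge2m+1$ vertices has at most $n/(m+1)$ eigenvalues less than $\theta_m$. If it has exactly $n/(m+1)$, then it is a comb whose teeth all have order $m$.
\end{theorem}

This yields a form of \eqref{eq:LOG} that has the optimal constant and holds for all $k$ and $n$. Write $p_t(x,x)$ for the return probability of lazy simple random walk after $t$ steps.

\begin{corollary}\label{cor:all}
For every connected simple graph with $n$ vertices, $2\le k\le n$, and $t\ge1$,
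\[
\lambda_k>\frac{27}{4\,(n/k+m_0)^3}\qquad\text{and}\qquad
\frac{\sum_xp_t(x,x)-1}{n}\le\frac{2\,\Gamma(4/3)}{3\,t^{1/3}}+O(t^{-2/3})\,,
\]
where the implied constant is absolute.
\end{corollary}

Here $\frac23\Gamma(4/3)<0.596$; the constant proved in \cite[Section 5]{LOG18} is $18$. Our constant for return probabilities is within a factor $1.8$ of optimal (see Section \ref{sec:open}).

Aksoy, Chung, Tait and Tobin \cite[Section 4]{ACTT18} asked which graphs attain $\alpha_2(n)$, and suggested that for large $n$ they are double kites, that is, two equal cliques joined by a path. This is so.

\begin{corollary}\label{cor:kite}
For all large $n$, the unique connected simple graph on $n$ vertices that minimizes $\lambda_2$ consists of two cliques on $\lceil n/3\rceil$ vertices joined by a path.
\end{corollary}

\subsection{Related Works}
The order $n^{-3}$ of $\alpha_2(n)$ is due to Landau and Odlyzko \cite{LO81}. The asymptotic formula $\alpha_2(n)\sim54/n^3$, conjectured by Aldous and Fill, was proved in \cite{ACTT18}. Section \ref{sec:rooted} starts from two devices of that paper: counting edges off a shortest path, and deleting an edge to lower the Rayleigh quotient. Lollipops are also the graphs of maximum hitting time \cite{BW90}. For $k\ge3$ we know of no bound better than \eqref{eq:LOG} beyond $\lambda_k\ge\lambda_2$.

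The shape of our answer comes from Friedman \cite{Fri96}. For the combinatorial Laplacian he found that stars of paths are extremal when $k\nmid n$, and combs of paths over a path or an odd cycle when $k\mid n$. Lemma \ref{lem:cut} is a form of his tree-cutting argument, and Lemma \ref{lem:base} is a perturbation of his comparison of bases. Analogues are known for metric graphs \cite{Fri05} and for Steklov eigenvalues \cite{YY22}. In all three settings the problem reduces to trees.

Two companions of Corollary \ref{cor:kite} appeared this year. Liu, Tait and Wang \cite{LTW26} proved that double kites minimize the spectral gap of the adjacency matrix for large $n$. Zhu \cite{Zhu26} and Abdi and Ghorbani \cite{AG26} gave proofs of the Aldous--Fill conjecture on the relaxation time of regular graphs. We do not use these results.

\subsection{Structure of the Paper}
Section \ref{sec:prelim} contains notation and elementary lemmas. Section \ref{sec:rooted} treats a single rooted graph. Section \ref{sec:asym} proves an asymptotic form of Theorem \ref{thm:count} with a stability term, and Section \ref{sec:exact} makes it exact. Section \ref{sec:extremal} deduces Theorem \ref{thm:main} and the corollaries. Two computations are in the appendix.

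\section{Graph Notation and the Laplacian}\label{sec:prelim}
Let $G=(V,E)$ be a finite, connected, simple graph with degrees $d(x)$. For $f\colon V\to\mathbb R$ and $\lambda>0$, put
\[
\cE(f):=\sum_{xy\in E}\bigl(f(x)-f(y)\bigr)^2,\qquad
\cM(f):=\sum_{x\in V}d(x)f(x)^2,\qquad Q:=\cE-\lambda\cM\,.
\]
Thus $Q(f)$ is the sum of the \dfn{edge terms} $(f(x)-f(y))^2-\lambda(f(x)^2+f(y)^2)$. A subgraph as a subscript means that we sum only over its edges. The \dfn{index} $\ind Q$ is the least codimension of a subspace on which $Q\ge0$. It equals the number of eigenvalues less than $\lambda$. For a rooted graph, $\theta(J)$ is the minimum of $\cE(f)/\cM(f)$ over nonzero $f$ with $f(\partial)=0$. Throughout, $m$ is sufficiently large, and asymptotic notation refers to $m\to\infty$.

Extending a function to a new leaf by its value at the neighbor of that leaf gives the following.

\begin{fact}\label{fact:leaf}
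Attaching a leaf to a graph does not increase $\lambda_k$. Also, $\theta_{j+1}<\theta_j$ for all $j\ge1$.
\end{fact}

\subsection{Pendant Sets}
Fix $m$ and suppose that $n=|V|\ge2m+1$. A \dfn{pendant set} at $v$ is a component of $G-v$ with at most $m$ vertices. A vertex is \dfn{inner} if it lies in no pendant set. For inner $v$, let $A_v$ be the union of the pendant sets at $v$, and let $s_v:=m-|A_v|$ be its \dfn{deficit}. Let $Q_v$ be the sum of the terms of the edges that meet $A_v$. A path whose ends are outside $A_v$ avoids $A_v$.

\begin{lemma}\label{lem:pendant}
The sets $A_v$ are disjoint, and every pendant set lies in one of them. Moreover, for every inner $v$:
\begin{enumerate}[\rm i)]
\item If $U\ni v$ is connected and disjoint from $A_v$, and $|U|\le s_v$, then $U$ has at least two neighbors outside $U\cup A_v$.
\item Let $\lambda\le\theta_m$. If $f(v)=0$, then $Q_v(f)\ge0$. If $s_v\ge1$, then $Q_v(f)\ge-f(v)^2/s_v$ for all $f$.
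\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ and $A'$ be pendant sets at $v$ and $v'\ne v$. If $v\in A'$ and $v'\in A$, then the connected set $V\setminus A$ lies in $A'$, so $n\le2m$. Hence $v\in A'$ implies $v'\notin A$, and then $A\cup\{v\}\subseteq A'$. So a maximal pendant set is attached at an inner vertex. If $v$ and $v'$ are inner, then $A\cup\{v\}$ is connected, avoids $v'$, and is not contained in $A'$, so it misses $A'$.

In (i) there is at least one such neighbor, since $|U\cup A_v|\le m<n$. If there were only one, then $U\cup A_v$ would be a pendant set containing $v$.

The first part of (ii) follows from the definition of $\theta_m$ and Fact \ref{fact:leaf}, applied to each pendant set. For the second, join $v$ to a new root by a path of $s_v$ edges. Together with $A_v$ this gives a rooted graph $J$ of order $m$. Extending $f$ linearly to $0$ along the path, we get $0\le Q_J(f)\le Q_v(f)+f(v)^2/s_v$.
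\end{proof}

\subsection{Rooted Forests}
In a rooted forest each tree has one root, and a \dfn{branch} is a component of what remains when the roots are deleted. To \dfn{cut} a forest is to delete edges and name a new root in each tree that lacks one.

\begin{lemma}\label{lem:cut}
Let $M>0$, and let the non-root vertices have nonnegative weights. A rooted forest, or an unrooted tree of weight more than $M$, can be cut so that every branch has weight at most $M$ and every tree with a new root has weight more than $M$. A leaf of weight at most $M$ does not become a new root, except possibly for one freely chosen starting vertex in the unrooted case.
\end{lemma}
\begin{proof}
In the rooted case, repeatedly take a lowest non-root vertex whose remaining subtree has weight more than $M$, detach that subtree, and make the vertex its root. In the unrooted case, first attach an auxiliary root to the starting vertex. At the end the auxiliary root has at most one branch. If it has one, that branch is adjacent to some new root, and we attach it there instead.
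\end{proof}

The next lemma is a standard path bound of the kind used in \cite{DS91}.

\begin{lemma}\label{lem:hardy}
Let $F$ be a rooted forest with masses $\mu\ge0$ on its non-root vertices. For an edge $e$, let $\mu_e$ be the mass of the subtree below $e$. Let $\Lambda$ be the maximum of $\sum_e\mu_e$ along a path from a vertex to its root. If $f$ vanishes at the roots, then $\sum_x\mu(x)f(x)^2\le\Lambda\,\cE_F(f)$.
\end{lemma}
\begin{proof}
If $\mu(x)>0$, then Cauchy--Schwarz gives $f(x)^2\le\Lambda\sum_e(\nabla_ef)^2/\mu_e$, where the sum is over the path from $x$ to its root and $\nabla_ef$ is the increment of $f$ across $e$. Multiply by $\mu(x)$ and sum over $x$.
\end{proof}

\section{Bounds for Rooted Graphs}\label{sec:rooted}
If $J$ is a rooted graph of order $m$ and $\lambda<\theta_m$, define
\[
\phi_J(\lambda):=-\min\{Q_J(f):f(\partial)=1\}\,.
\]
The minimizer is unique, since $Q_J$ is positive definite on functions that vanish at $\partial$. The next proposition identifies both the best arm for a star and the best tooth for a comb.

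\begin{proposition}\label{prop:rooted}
Let $J$ be a rooted graph of order $m$. Suppose that either
\begin{enumerate}[\rm (a)]
\item $\lambda=\theta(J)=\theta_m$, in which case put $\tau:=0$; or
\item $0<\lambda<\theta_m$, $J$ maximizes $\phi_J(\lambda)$ among rooted graphs of order $m$, and $\phi_J(\lambda)\ge1$, in which case put $\tau:=1/\phi_J(\lambda)$.
\end{enumerate}
Then $J=\Lol(m,a)$, where
\begin{equation}\label{eq:cliquesize}
\frac1{2m}\le3a-2m-\frac13-2\tau\le3+\frac1m\,.
\end{equation}
Furthermore, $1/\theta_m=\frac4{27}(m+\frac23)^3+O(m)$.
\end{proposition}

Taking $\tau=0$ gives Theorem \ref{thm:main}(i). We prove here that $J$ is a lollipop. The calculation of $a$ and $\theta_m$ is in the appendix.

\begin{proof}
A function that is $1$ on the clique of $\Lol(m,\lfloor2m/3\rfloor)$ and linear on its path shows that $\theta_m\le(27/4+o(1))m^{-3}$. In either case let $f$ be a minimizer. We may take $f\ge0$, and we scale it so that $\max f=1$. Then $Q_J(f)\le-f(\partial)^2$, and
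\begin{equation}\label{eq:eigen}
\sum_{y\sim x}\bigl(f(x)-f(y)\bigr)=\lambda d(x)f(x)\qquad(x\ne\partial)\,.
\end{equation}
We shall repeatedly use \emph{optimality}: no rooted graph of order $m$ carries a function with the same value at the root and a smaller value of $Q$.

Let $\ell$ be the length of a shortest path from $\partial$ to a maximum point of $f$. By Cauchy--Schwarz,
\[
1\le(\ell+1)\bigl(f(\partial)^2+\cE(f)\bigr)\le(\ell+1)\lambda\cM(f)\,.
\]
Each of the $m-\ell$ vertices off the path has at most three neighbors on it. So these vertices have degree at most $m-\ell+2$, the path has total degree $O(m)$, and $\cM(f)\le(m-\ell)^2+O(m)$. Now $\ell(m-\ell)^2\le4m^3/27$, with near equality only for $\ell$ near $m/3$. It follows that
\begin{equation}\label{eq:rough}
\ell=\bigl(\tfrac13+o(1)\bigr)m\,,\qquad\lambda=\bigl(\tfrac{27}4+o(1)\bigr)m^{-3}\,,
\end{equation}
and that all but $o(m)$ vertices off the path have degree $(2/3-o(1))m$ and value $1-o(1)$. Let $C$ be the set of non-root vertices of degree at least $0.6m$. Then $|C|\ge(2/3-o(1))m$.

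By \eqref{eq:eigen}, $f$ is smallest at $\partial$. For $t\ge f(\partial)$, sum \eqref{eq:eigen} over $\{f>t\}$. This shows that the drops of $f$ along the edges leaving $\{f>t\}$ add up to $O(1/m)$. In particular, every edge has drop $O(1/m)$. Two vertices $x,x'\in C$ have at least $0.1m$ common neighbors. If $f(x)\ne f(x')$ and $t$ is the mean of these values, then each common neighbor supplies an edge leaving $\{f>t\}$ with drop at least $|f(x)-f(x')|/2$. Hence $f$ varies by $O(m^{-2})$ on $C$, and $f=1-o(1)$ there. The term of an edge between two vertices with such values is $-(2-o(1))\lambda$. By optimality, $C$ is a clique.

Suppose that $z\notin C\cup\{\partial\}$ and that $J-z$ is connected. Delete the edges at $z$, give $z$ a value that $f$ takes on $C$, and join $z$ to all of $C$. Every edge term is at least $-2\lambda$, so $Q$ changes by at most $(1.2-4/3+o(1))m\lambda<0$, which is impossible. Thus after contracting $C$ we have a connected graph in which only $C$ and $\partial$ can fail to be cut vertices. Such a graph is a path from $\partial$ to $C$. Let $u$ be the vertex next to $C$ on it. By \eqref{eq:rough}, $u\ne\partial$.

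Suppose that $u$ has two neighbors in $C$, and let $y$ be one of them. The edge $uy$ can be deleted without disconnecting $J$, so its term is not positive, and $|f(u)-f(y)|\le\sqrt{2\lambda}$. Change $f(u)$ to $f(y)$ and join $u$ to all of $C$. As before, the terms between $u$ and $C$ decrease by $\Omega(m\lambda)=\Omega(m^{-2})$ in total. The term of the one other edge at $u$ changes by $O(m^{-1}\sqrt\lambda)=O(m^{-5/2})$. This contradicts optimality. So $J=\Lol(m,a)$ with $a=(2/3+o(1))m$.
\end{proof}

\section{An Asymptotic Bound with Stability}\label{sec:asym}
In this section and the next, $\lambda:=\theta_m<27/(4m^3)$ and $n\ge2m+1$. We show that each eigenvalue below $\lambda$ costs about $m$ vertices, and costs more unless it comes from a pendant set of nearly that size. We allow a Dirichlet condition outside a set $W$. Vertices close to the boundary of $W$ are not counted in the main term.

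\begin{proposition}\label{prop:asym}
For each $\eta\in(0,1/10]$ there are $\gamma\in(0,1)$ and $\eps_0>0$ such that the following holds for each $\eps\in(0,\eps_0]$ and all large $m$, depending on $\eta$ and $\eps$. Let $W\subseteq V$ have $N$ vertices. Let $Y\subseteq W$ be a disjoint union of connected sets, called zones, each having at most $\eps m$ vertices and a neighbor outside $W$. Let $p$ be the maximum number of disjoint pendant sets in $W$ with at least $(1-\eta)m$ vertices. Then the index of $Q$ on functions supported in $W$ is at most
\[
(1-\gamma)\frac{N-|Y|}m+\gamma p+\frac{20\eps N}m\,.
\]
\end{proposition}

We shall choose $\beta\le\eta/20$ in Lemma \ref{lem:plain}, depending only on $\eta$, and take $\gamma:=\beta/10$ and $\eps_0:=\beta/100$. In the rest of the section, functions are supported in $W$, and
\[
L:=m/\eps\,,\qquad D:=\sqrt m\,,\qquad r:=\lceil7L/D\rceil\,.
\]

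\subsection{Reduction to Clusters}
Call $x\in W$ \dfn{dense} if its ball of radius $r$ in $G[W]$ has at least $L$ vertices. If $x\in W\setminus Y$ is not dense, let $\mu(x)$ be its number of neighbors in $W\setminus Y$. Let $\mu(x):=0$ for all other $x$. Note that $\mu<L$.

\begin{lemma}\label{lem:dense}
There is a set $Z\subseteq W$ with $|Z|\le4N/L$ such that every $f$ that vanishes on $Z$ satisfies $\cM(f)\le\sum_x\mu(x)f(x)^2+4\eps m^3\cE(f)$.
\end{lemma}
\begin{proof}
Write $d_W$ for degrees in $G[W]$. We first choose $Z$ so that
\begin{equation}\label{eq:dense}
\sum_{x\text{ dense}}d_W(x)f(x)^2\le o(m^3)\,\cE(f)\,.
\end{equation}
Take a maximal set of dense vertices whose balls of radius $r$ are disjoint. It has at most $N/L$ elements, and each dense vertex is within distance $2r$ of it. Grow a breadth-first forest of height at most $2r$ from this set. Cut the forest into branches of at most $L$ vertices by Lemma \ref{lem:cut}, which adds at most $N/L$ roots, and put all the roots in $Z$. By Lemma \ref{lem:hardy}, $\sum_{x\text{ dense}}f(x)^2\le2rL\,\cE(f)$. Since $m^{5/4}rL=o(m^3)$, this takes care of the dense vertices with $d_W(x)\le m^{5/4}$.

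Next select each vertex of $W$ independently with probability $1/L$. Say that $x$ fails if $d_W(x)>m^{5/4}$ and fewer than $d_W(x)/(2L)$ of its neighbors are selected. By Chernoff's bound, this has probability at most $\exp(-\eps m^{1/4}/8)\le1/L$. So for some outcome at most $2N/L$ vertices are selected or fail. Add them to $Z$. If $x\notin Z$ and $d_W(x)>m^{5/4}$, then $d_W(x)f(x)^2\le2L\sum_{z\in Z,\,z\sim x}(f(x)-f(z))^2$. These terms add up to at most $2L\,\cE(f)$, and \eqref{eq:dense} follows.

Lemma \ref{lem:hardy}, applied to spanning trees of the zones rooted at their outside neighbors, gives $\sum_{y\in Y}f(y)^2\le(\eps m)^2\cE(f)$. Vertices that are not dense have $d_W<L$, so
\[
\sum_{y\in Y}d_W(y)f(y)^2\le\bigl(\eps+o(1)\bigr)m^3\cE(f)\,.
\]
For an edge from $x\in W\setminus Y$ to $y\in Y$, use $f(x)^2\le2f(y)^2+2(f(x)-f(y))^2$. An edge leaving $W$ contributes equally to $\cM$ and $\cE$. Altogether, $\cM(f)-\sum_x\mu(x)f(x)^2\le(3\eps+o(1))m^3\cE(f)$.
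\end{proof}

Call $x$ \dfn{heavy} if $\mu(x)\ge D$. A \dfn{cluster} is a component of the graph formed by those edges of $G[W\setminus Y]$ that meet a heavy vertex. We bound its diameter by the usual count for graphs of large degree (cf.\ \cite{Moo65}). A shortest path of length $j$ in a cluster $C$ contains at least $j/2$ heavy vertices, and no vertex of $C$ is adjacent in $C$ to more than three vertices of the path. So at least $jD/6$ vertices of $C$ are adjacent to the path. This shows that $C$ has diameter at most $6|C|/D$. It also shows that no such path starting at a heavy vertex has length $r-1$, since heavy vertices are not dense. Therefore
\[
D<|C|<L\,,\qquad\mu(C)\le|C|^2\,,\qquad\mu<D\text{ outside the clusters}\,.
\]

Form $\bar G$ from $G$ by contracting each cluster to a vertex and, if $W\ne V$, contracting $V\setminus W$ to a vertex $\partial$. For a set $B$ of vertices of $\bar G$ other than $\partial$, its \dfn{size} $|B|$ is the number of vertices of $G$ that it represents. Its \dfn{weight} is the number of these that lie outside $Y$. The total weight is $N':=N-|Y|$. For a branch or tree $B$ of a rooted forest in $\bar G$, put
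\[
h(B):=\sum_{\text{clusters }C\in B}|C|^2\depth(C)\,,
\]
where depth is the distance to the root in the forest.

\begin{lemma}\label{lem:forest}
Suppose that $\bar G$ has a rooted spanning forest whose roots are $\partial$ (if present) and $t$ other vertices, and whose branches all satisfy
\begin{equation}\label{eq:safe}
|B|\le3m\qquad\text{and}\qquad h(B)\le(1-30\eps)\tfrac4{27}m^3\,.
\end{equation}
Then the index of $Q$ on functions supported in $W$ is at most $t+5N/L$. Moreover, every branch of size at most $(1-12\eps)m$ satisfies \eqref{eq:safe}.
\end{lemma}
\begin{proof}
Lift the forest to $G$. In doing so, replace each cluster by a breadth-first tree of the cluster, grown from the vertex that is joined to its parent, or from any vertex if the cluster is a root. The lifted forest has $t$ roots in $W$. Cut it into branches of at most $L$ vertices, which adds at most $N/L$ roots.

We apply Lemma \ref{lem:hardy} with the masses $\mu$. A path to a root meets at most one root cluster and one branch $B$ of the original forest. It has at most $6(L+3m)/D$ edges of the breadth-first trees, each with $\mu_e\le L^2$. It has at most $3m$ other edges. For each of these, $\mu_e$ is at most $3mD$ plus the sum of $|C|^2$ over the clusters of $B$ below $e$. Hence $\Lambda\le(1-30\eps)\frac4{27}m^3+o(m^3)$. If $f$ vanishes on $Z$ and at all the roots, then Lemma \ref{lem:dense} gives $\lambda\cM(f)\le(1-30\eps+27\eps+o(1))\cE(f)\le\cE(f)$. This proves the bound on the index.

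If the clusters of $B$ have total size $b$, then $B$ has at most $|B|-b+b/D$ vertices in $\bar G$. So for $|B|\le m$ we have $h(B)\le b^2(|B|-b)+o(m^3)\le\frac4{27}|B|^3+o(m^3)$. This gives the last assertion.
\end{proof}

\subsection{Two Ways to Cut}
Put $M:=(1-13\eps)m$. Choose a spanning tree of $\bar G$ that contains, for each zone, a spanning tree of the zone and an edge from it to $\partial$. A subtree that avoids $\partial$ then meets at most one zone, so its size exceeds its weight by at most $\eps m$. Root the tree at $\partial$, if present, and cut it by Lemma \ref{lem:cut} using the weights. We call the resulting trees \dfn{parts}.

Let $t$ be the number of parts that do not contain $\partial$, and let $\sigma:=N'/M-t\ge0$. Among these $t$ parts, at most $\sigma/\beta$ have weight more than $(1+\beta)m$. Of the rest, at most $p$ contain a pendant set with at least $(1-\eta)m$ vertices. Call the remaining parts \dfn{plain}, and let $q$ be their number. Thus
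\begin{equation}\label{eq:plain}
N'/M-p\le\sigma+\sigma/\beta+q\,.
\end{equation}
The next lemma says that a plain part can be hung from a neighboring part with room to spare.

\begin{lemma}\label{lem:plain}
If $\beta$ is small enough in terms of $\eta$, then for each plain part $P$ the graph $\bar G[P]$ has a spanning tree, rooted at a vertex with a neighbor outside $P$, for which $h(P)\le(1-50\beta)\frac4{27}m^3$.
\end{lemma}
\begin{proof}
We have $|P|\le(1+2\beta)m<n$, so $P$ has a neighbor in $\bar G$. We may assume that $P$ contains a cluster. Let $C$ be a largest one, let $a:=|C|$, and let $b$ be the total size of the clusters in $P$. Among the vertices of $P$ with a neighbor outside $P$, let $x$ be one nearest to $C$ in $\bar G$, at distance $\ell$. The ball of radius $\ell$ about $C$ lies in $P$. Take a breadth-first tree of $\bar G[P]$ rooted at $x$. With $m':=(1+3\beta)m$, all its depths are at most $m'-b$, so
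\[
h(P)\le a^2\ell+a(b-a)(m'-b)\le ab(m'-b)\le\tfrac4{27}m'^3\,.
\]
On the compact set $0\le a\le b$, $0\le\ell\le m'-b$, the last two inequalities are both equalities only when $a=b=2m'/3$ and $\ell=m'/3$. So if $\beta$ is small and the conclusion fails, then $|a-2m/3|$ and $|\ell-m/3|$ are at most $\eta m/20$.

Consider the spheres about $C$ in $\bar G$ of radius $j\in[\ell-\eta m/2,\ \ell-\eta m/10]$. If all had size at least $2$, then $|P|\ge a+\ell+0.4\eta m-1>(1+2\beta)m$. So one of them is a single vertex $u$ of $G$. The ball of radius $j-1$ then represents a component of $G-u$. Its size is at least $a+j-1\ge(1-\eta)m$ and at most $|P|-\eta m/10\le m$. This is impossible, since $P$ is plain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asym}]
The branches of the parts have size at most $(1-12\eps)m$. By Lemma \ref{lem:forest}, the index is at most $N'/M-\sigma+5N/L$.

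We now build a second forest. Let each plain part point to a part that contains an outside neighbor of the root given by Lemma \ref{lem:plain}. There is a set $\mathcal P$ of at least $q/4$ plain parts, none of which points to a member of $\mathcal P$: mark each plain part with probability $1/2$, and keep the marked parts that point to unmarked ones. Replace each $P\in\mathcal P$ by a single leaf of weight $\omega:=(1-\beta)m$, attached at that outside neighbor. Note that $\beta m/2\le M-\omega\le\beta m$.

Each part not in $\mathcal P$, together with its new leaves, is a tree that contains $\partial$ or has weight more than $M$. Cut these trees by Lemma \ref{lem:cut}, keeping only $\partial$ as an old root, in such a way that no new leaf becomes a root. The members of $\mathcal P$ had weight more than $M$, so the number of roots other than $\partial$ is at most
\[
\bigl(N'-|\mathcal P|(M-\omega)\bigr)/M\le N'/M-\beta q/8\,.
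\]
Expand each new leaf into the tree of Lemma \ref{lem:plain}. A branch without a new leaf has size at most $(1-12\eps)m$. No branch has two new leaves, since $2\omega>M$. If a branch $B$ contains $P\in\mathcal P$, then the rest of $B$ has weight at most $\beta m$ and size at most $2\beta m$. Hence $|B|\le(1+4\beta)m$ and
\[
h(B)\le h(P)+(2\beta m+1)|B|^2\le(1-50\beta)\tfrac4{27}m^3+3\beta m^3\,.
\]
So \eqref{eq:safe} holds, and the index is at most $N'/M-\beta q/8+5N/L$.

By \eqref{eq:plain}, $\max\{\sigma,\beta q/8\}\ge\gamma(N'/M-p)$. The better of our two bounds is therefore at most $(1-\gamma)N'/M+\gamma p+5\eps N/m$. Finally, $1/M\le(1+15\eps)/m$.
\end{proof}

\section{The Exact Bound}\label{sec:exact}
We now prove Theorem \ref{thm:count}. Let $c:=10^{-5}$, and let $\eta\le1/10$ be an absolute constant to be chosen below. Let $R$ be the set of inner vertices with $s_v\le0$, and let $T$ be the set of inner vertices with $1\le s_v\le\eta m$. Define
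\[
K:=V\setminus\Bigl(R\cup\bigcup_{v\in R\cup T}A_v\Bigr),\qquad H:=G[K\cup R]\,,\qquad\Delta:=|K|-\sum_{v\in T}(s_v+1)\,.
\]
Then $T\subseteq K$, the graph $H$ is connected, and distances in $H$ agree with those in $G$. Also,
\begin{equation}\label{eq:n}
n\ge(m+1)\bigl(|R|+|T|\bigr)+\Delta\,.
\end{equation}
All functions in this section vanish on $R$. By Lemma \ref{lem:pendant}(ii),
\begin{equation}\label{eq:core}
Q\ge\cE_H-\Phi-\lambda\cM_H\,,\qquad\text{where }\Phi(f):=\sum_{v\in T}f(v)^2/s_v\,.
\end{equation}

Think of the condition $f(v)=0$ as costing $m+1$ vertices. A vertex of $R$ pays with $A_v\cup\{v\}$. A vertex of $T$ needs $s_v+1$ vertices of $K$. The next lemma says that either these are available with a surplus, or a fixed fraction of the conditions can be dropped.

\begin{lemma}\label{lem:crowd}
There is a set $X\subseteq T$ with the following properties.
\begin{enumerate}[\rm i)]
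\item $\Phi\le(1-c)\cE_H$ on a subspace of codimension at most $|T|-c|X|$.
\item For every $T'\subseteq T\setminus X$ there are disjoint connected sets $B_v\subseteq K$, $v\in T'$, with $B_v\cap T=\{v\}$, $|B_v|\le100s_v$, and $\sum_{v\in T'}|B_v|\ge\frac{26}{25}\sum_{v\in T'}(s_v+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the vertices of $T\cup R$ \emph{terminals}. For $v\in T$, put $r_v:=\lceil2s_v/3\rceil$. Then $r_v\le s_v$, and $r_v\le0.8s_v$ if $s_v\ge3$. By Lemma \ref{lem:pendant}(i), the balls about $v$ in $G-A_v$ gain at least two vertices at each step as long as they have at most $s_v$ vertices. After that they gain at least one until they exhaust $G-A_v$, which has more than $m$ vertices. So the ball of radius $r_v$ has at least
\begin{equation}\label{eq:ball}
1+r_v+\lceil s_v/2\rceil\ge\tfrac{13}{12}(s_v+1)
\end{equation}
vertices.

Call $v\in T$ \emph{rich} if $s_v\le2$ and $v$ lies in a connected set of $100$ vertices of $K$, each strictly closer to $v$ than to any other terminal. We claim:
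\begin{quote}
$(*)$ If $v\in T$ has $s_v\le2$ and is not rich, and $vx$ is an edge of $H$, then some path of length at most $200$ joins $v$ to another terminal without using $vx$.
\end{quote}
Indeed, by Lemma \ref{lem:pendant}(i), $v$ has a neighbor $x'\ne x$ outside $A_v$. Its component in $G-v$ has more than $m$ vertices. Let $U$ consist of $v$ and a connected set of $99$ vertices of that component, including $x'$. Each vertex of $U$ can be reached from $v$ in fewer than $100$ steps without using $vx$. If $U$ contains another terminal, we are done. Otherwise $U\subseteq K$, and some $y\in U$ is at least as close to another terminal as to $v$. A shortest path from $y$ to that terminal avoids $v$. This proves $(*)$.

Define \emph{test vectors} in $\mathbb R^T$ as follows, where $u,v\in T$ are distinct and not rich:
\[
\begin{array}{ll}
s_v\mathbf 1_v\,,&\text{if some other terminal is within distance $r_v$ of $v$;}\\[2pt]
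s_v\mathbf 1_v-s_u\mathbf 1_u\,,&\text{if }\dist(u,v)\le r_u+r_v\,.
\end{array}
\]
Take a maximal family of test vectors with disjoint supports, and let $X$ be the union of these supports.

First we prove (ii). By maximality, the balls in \eqref{eq:ball} about the non-rich vertices of $T'$ are disjoint and contain no other terminals. In particular, they lie in $K$. Shrink each to a connected set of $\lceil\frac{13}{12}(s_v+1)\rceil$ vertices containing $v$. The rich vertices of $T'$ give a second disjoint family, of sets with $100\ge\frac{100}3(s_v+1)$ vertices. The total size of the larger family is at least $\frac{24}{25}$ of that of the first plus $\frac1{25}$ of that of the second, which is at least $\frac{26}{25}\sum_{T'}(s_v+1)$. Use the larger family, and take $B_v:=\{v\}$ for the vertices of the other kind.

For (i), put $\cE^*(g):=\min\{\cE_H(f):f|_T=g\}$. We show that every test vector $g$ satisfies
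\begin{equation}\label{eq:test}
\cE^*(g)\ge\bigl(1+\tfrac1{3200}\bigr)\Phi(g)\,.
\end{equation}
Let $f$ extend $g$. Let $u$ be the second terminal in the definition of $g$, and let $\pi$ be a shortest path from $v$ to $u$. Then $s:=\Phi(g)=f(v)-f(u)$ is an integer, $|\pi|\le s$, and $\cE_H(f)\ge s^2/|\pi|$. If a vertex in the support of $g$ has deficit at least $3$, then $|\pi|\le0.9s$. Otherwise $s\le4$, so either $|\pi|\le3s/4$ or $|\pi|=s$. Only the last case needs further argument. In that case, if $\delta_i$ are the drops of $f$ along $\pi$, then $\cE_\pi(f)=s+\sum_i(\delta_i-1)^2$. If some $\delta_i\le1/2$, we gain $1/4$. If not, then $f\le f(v)-1/2$ on $\pi-v$, and also at every other terminal. Apply $(*)$ to the first edge of $\pi$, and follow the resulting path until it first reaches one of these vertices. It shares no edge with $\pi$ and contributes at least $1/800$. This proves \eqref{eq:test}.

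The form $\cE^*$ is the energy of an electrical network reduced to its terminals. So its matrix $(\ell_{uv})$ has nonpositive off-diagonal entries and nonnegative row sums. With $\mathcal D(g):=\sum_v\ell_{vv}g(v)^2$, this gives $\cE^*\le2\mathcal D$. It also gives $\mathcal D(g)\le\cE^*(g)$ for every test vector, because the two entries of a test vector have opposite signs. Scale the vectors $g_1,\dots,g_j$ of our family so that $\cE^*(g_i)=1$, and note that $j\ge|X|/2$. Since their supports are disjoint, $\cE^*(\sum a_ig_i)\le2\sum a_i^2$.

Consider the matrix of $(1-10c)\cE^*-\Phi$ in the basis $(g_i)$. Its eigenvalues are at most $2$, and by \eqref{eq:test} its diagonal entries are at least $10c$. Taking the trace, we see that it has at least $5cj\ge c|X|$ positive eigenvalues. Thus $\Phi\le(1-c)\cE^*$ on a subspace of $\mathbb R^T$ of dimension at least $c|X|$. The functions whose restrictions to $T$ lie in this subspace satisfy (i).
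\end{proof}

When $X$ is large, a crude bound on $\cM_H$ is enough.

\begin{lemma}\label{lem:crude}
There is an absolute constant $C_1$ such that if $T\ne\varnothing$, then $\lambda\cM_H\le\frac c2(\cE_H+\Phi)$ on a subspace of codimension at most $C_1|K|/m$.
\end{lemma}
\begin{proof}
On the edges that meet $R$, we have $\lambda\cM=\lambda\cE\le\frac c4\cE$. Let $G'$ be a component of $G[K]$, with $n'$ vertices. If $n'>cm$, then by \eqref{eq:LOG}, $G'$ has at most $1+O(n'/m)=O(n'/m)$ eigenvalues below $4\lambda/c$. So $\lambda\cM_{G'}\le\frac c4\cE_{G'}$ on a subspace of that codimension.

Suppose that $n'\le cm$. Since $H$ is connected and $T\ne\varnothing$, some vertex $v$ of $G'$ is in $T$ or is adjacent to $R$. Let $e(f)$ be the term $f(v)^2/s_v$ of $\Phi$, or the energy $f(v)^2$ of an edge from $v$ to $R$, respectively. By Cauchy--Schwarz, $f(x)^2\le2m(\cE_{G'}(f)+e(f))$ on $G'$. Hence $\lambda\cM_{G'}\le14c^2(\cE_{G'}+e)\le\frac c4(\cE_{G'}+e)$. Now add these inequalities.
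\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
If $K=\varnothing$, then $\ind Q\le|R|\le n/(m+1)$ by Lemma \ref{lem:pendant}(ii). Equality forces $|A_v|=m$ for all $v\in R$, so that $G$ is a comb with base $G[R]$ and teeth of order $m$. By \eqref{eq:n}, it remains to prove that if $K\ne\varnothing$, then
\begin{equation}\label{eq:goal}
\ind Q<|R|+|T|+\frac\Delta{m+1}\,.
\end{equation}
Put $C_2:=2C_1/c$, and fix $\eta$ so that $2\eta\le c/2$ and $2\eta C_2\le1/200$. Lemma \ref{lem:crowd}(ii) gives $\sum_{T\setminus X}(s_v+1)\le\frac{25}{26}|K|$, whence
\begin{equation}\label{eq:Delta}
\Delta\ge|K|/26-2\eta m|X|\,.
\end{equation}

\emph{Case 1: $|X|\ge C_2|K|/m$.} By \eqref{eq:core}, $Q\ge0$ on the intersection of the subspaces in Lemmas \ref{lem:crowd}(i) and \ref{lem:crude}. Hence
\[
\ind Q\le|R|+|T|-c|X|+C_1|K|/m\le|R|+|T|-c|X|/2\,.
\]
By \eqref{eq:Delta}, $\Delta/(m+1)>-2\eta|X|\ge-c|X|/2$, and \eqref{eq:goal} follows.

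\emph{Case 2: $|X|<C_2|K|/m$.} Now \eqref{eq:Delta} gives $\Delta\ge|K|/30$. Let $\gamma$ and $\eps_0$ be given by Proposition \ref{prop:asym} for our $\eta$. Fix an integer $I$ so large that $2^{-I}\le\eps_0$ and
\[
\kappa:=2^{-I}(1+C_2)+200/I\le\gamma/1320\,.
\]
We choose a scale $\eps$ by the pigeonhole principle. Since
\[
\sum_{I<i\le2I}2^{-i}m\,\bigl|\{v\in T\setminus X:s_v>2^{-i}m/100\}\bigr|\le200\sum_{v\in T\setminus X}s_v\le200|K|\,,
\]
some summand is at most $200|K|/I$. Let $\eps:=2^{-i}$ for such an $i$. There are only $I$ possible values of $\eps$, so Proposition \ref{prop:asym} applies once $m$ exceeds an absolute constant. Put
\[
T_1:=\{v\in T:s_v\le\eps m/100\}\,,\qquad T_2:=T\setminus T_1\,,\qquad W:=(K\setminus T_1)\cup\bigcup_{v\in T_2}A_v\,.
\]
Then $N:=|W|\le|K|+m|T_2\setminus X|+m|X|$. Therefore $\eps N$ and $\eps m|X|$ are at most $\kappa|K|$. Also, $|T_2|\le2N/m\le\eps N$.

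Take the sets $B_v$ of Lemma \ref{lem:crowd}(ii) for $T':=T_1\setminus X$, and let the zones be the components of the sets $B_v\setminus\{v\}$. Their union $Y$ has at least $\sum_{T_1\setminus X}s_v$ vertices, so
\[
N-|Y|\le\Delta+(m+1)|T_2|+\sum_{v\in T_1\cap X}s_v\le\Delta+m|T_2|+2\kappa|K|\,.
\]
By Lemma \ref{lem:pendant}, a pendant set in $W$ with at least $(1-\eta)m$ vertices lies in $A_v$ for some $v\in T_2$. No $A_v$ with $v\in T_2$ has room for two disjoint ones. Thus $p\le|T_2|$.

If $f$ vanishes on $R\cup T_1$, then $Q(f)\ge Q(f\mathbf 1_W)$ by Lemma \ref{lem:pendant}(ii). Proposition \ref{prop:asym} now yields
\[
\ind Q\le|R|+|T_1|+|T_2|+(1-\gamma)\frac\Delta m+\frac{22\kappa|K|}m\le|R|+|T|+\Bigl(1-\frac\gamma2\Bigr)\frac\Delta m\,,
\]
where we used $22\kappa|K|\le\gamma|K|/60\le\gamma\Delta/2$. Since $\Delta>0$, this implies \eqref{eq:goal} for large $m$.
\end{proof}

\section{The Extremal Graphs}\label{sec:extremal}
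If $n<k(m+1)$, we may attach leaves until there are $k(m+1)-1\ge2m+1$ vertices. So Theorem \ref{thm:count} and Fact \ref{fact:leaf} give
\begin{equation}\label{eq:lower}
\lambda_k\ge\theta_m\qquad\text{whenever }m\ge m_0\text{ and }2\le k\le n<k(m+1)\,.
\end{equation}
When $k$ divides $n$, we must also choose the base of a comb. For a connected graph $H$ with degree matrix $D_H$ and adjacency matrix $A_H$, let $\rho_H$ be the largest eigenvalue of $(1-\lambda)D_H-A_H$.

\begin{lemma}\label{lem:base}
Let $0<\lambda\le1/100$ and $k\ge2$. Among connected graphs on $k$ vertices, $\rho_H$ is minimized only by the path if $k$ is even, and only by the cycle if $k$ is odd. The minimum is within $2\lambda$ of $2+2\cos(\pi/k)$. For each vertex of the minimizer, some $\rho_H$-eigenvector is nonzero at that vertex.
\end{lemma}

The proof is in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
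Part (i) was proved in Section \ref{sec:rooted}. In the graph described in (ii), the ground states of the $k$ lollipops have disjoint, non-adjacent supports. They span a $k$-dimensional space on which $\cE=\theta_m\cM$. So $\lambda_k\le\theta_m$, and (ii) follows from \eqref{eq:lower}.

Now let $n=k(m+1)$. Then $\alpha_k(n)\ge\theta_{m+1}$ by \eqref{eq:lower}. Consider a comb with base $H$ on $k$ vertices and teeth $J_v$ of order $m$, and let $\lambda<\theta_m$. The form $Q$ is positive definite on functions that vanish on $H$. Minimizing over the teeth leaves the form
\[
\widetilde Q(g):=\bigl\langle g,((1-\lambda)D_H-A_H)g\bigr\rangle-\sum_v\phi_{J_v}(\lambda)g(v)^2
\]
on $\mathbb R^k$, which has the same index and nullity as $Q$. Thus $\lambda_k\le\lambda$ exactly when $\widetilde Q$ is negative semidefinite, and $\lambda_k<\lambda$ exactly when it is negative definite.

Let $J$ be the lollipop of part (i), with ground state $\psi\ge0$. Testing with $\mathbf 1_\partial+t\psi$ for large $t$ shows that $\phi_J(\lambda)\to\infty$ as $\lambda\uparrow\theta_m$. Hence $\alpha_k(n)<\theta_m$. By Theorem \ref{thm:count}, every graph $G$ that attains $\alpha_k(n)$ is a comb with teeth of order $m$.

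Take $\lambda:=\alpha_k(n)$, and let $\phi^*$ be the maximum of $\phi_J(\lambda)$ over rooted graphs of order $m$. Since $\widetilde Q\le0$ for $G$, its base satisfies $\rho_H\le\phi^*$. On the other hand, every connected $H'$ on $k$ vertices has $\rho_{H'}\ge\phi^*$. Otherwise, a comb over $H'$ with teeth attaining $\phi^*$ would have $\lambda_k<\lambda$. So $H$ is the graph of Lemma \ref{lem:base}, and $\rho_H=\phi^*$. For a $\rho_H$-eigenvector $g$,
\[
0\ge\widetilde Q(g)=\sum_v\bigl(\phi^*-\phi_{J_v}(\lambda)\bigr)g(v)^2\,.
\]
Hence every tooth attains $\phi^*$. By Proposition \ref{prop:rooted}, every tooth is a lollipop whose clique size satisfies \eqref{eq:cliquesize} with
\[
2\tau=\frac1{1+\cos(\pi/k)}+O(m^{-3})\,.
\]
For $k=2$ and $k=3$ the main term is $1$ and $2/3$, respectively, and \eqref{eq:cliquesize} gives $3a-2m\in\{2,3,4\}$. For $k\ge4$ it lies in $[1/2,0.59]$, and \eqref{eq:cliquesize} gives $3a-2m\in\{1,2,3\}$. In each case this determines $a$ as stated.
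\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For the first bound, use \eqref{eq:lower} with $m:=\max\{m_0,\lfloor n/k\rfloor\}$, together with Theorem \ref{thm:main}(i). It implies that $\mu^*(\delta):=|\{k\ge2:\lambda_k\le\delta\}|/n$ is at most $(4\delta/27)^{1/3}+O(\delta^{2/3})$ for all $\delta>0$. Therefore
\[
\frac1n\sum_{k\ge2}\Bigl(1-\frac{\lambda_k}2\Bigr)^t\le\frac t2\int_0^\infty e^{-t\delta/2}\mu^*(\delta)\,d\delta\le\Gamma(4/3)\Bigl(\frac8{27t}\Bigr)^{1/3}+O(t^{-2/3})\,.
\]
The left side is $(\sum_xp_t(x,x)-1)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kite}]
For even $n$, this is Theorem \ref{thm:main}(iii). Let $n=2m+1$, and let $f$ be an eigenfunction for $\lambda:=\lambda_2=\theta_m$. Changing sign if necessary, we may assume that $U:=\{f>0\}$ has at most $m$ vertices. The eigenvalue equation gives
\[
Q(f^+)=-\sum_{x\in U}\ \sum_{y\sim x,\,y\notin U}f(x)|f(y)|\le0\,.
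\]
Form $J$ from $G[U]$ by joining a new root to each vertex that has a neighbor outside $U$. Then $Q(f^+)\ge Q_J(f^+)\ge0$, so equality holds throughout. By Fact \ref{fact:leaf} and Theorem \ref{thm:main}(i), $|U|=m$ and $J=\Lol(m,\lceil n/3\rceil)$. Moreover, only one edge leaves $U$, and it ends at a zero of $f$. Now $\{f<0\}$ also has at most $m$ vertices, so the same conclusions hold for it. Thus $f$ has exactly one zero, and $G$ consists of two such lollipops joined there.
\end{proof}

\section{Open Questions}\label{sec:open}
What is the least $m_0$ in Theorem \ref{thm:count}? The $5$-cycle shows that it exceeds $1$. When $n/k$ is bounded, Corollary \ref{cor:all} does not determine $\alpha_k(n)$.

What is the best constant for the average return probability? Take a star of many lollipops of order $m\sim\frac32(3t)^{1/3}$. Its average return probability is at least $(\frac23(3e)^{-1/3}-o(1))t^{-1/3}$, so the answer lies between $0.331$ and $0.596$.

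Which graphs attain $\alpha_k(n)$ when $k\ge3$ does not divide $n$? If $n\ge km+2$, the spare vertices can be arranged in any way at the center of the star. Is the star the only minimizer when $n=km+1$?

\appendix
\section{Appendix: Miscellaneous Proofs}

\begin{proof}[End of the proof of Proposition \ref{prop:rooted}]
Keep $\lambda=(27/4+o(1))m^{-3}$ fixed, and write $\lambda=1-\cos t$ with $t>0$ small. For any $a=(2/3+o(1))m$, let $z=z(a)\in(0,\pi/(2t))$ be the unique solution of
\begin{equation}\label{eq:secular}
\sin t\,\cot(zt)=\lambda\Bigl(a-1+\frac{(a-1)^2}{1-(a-1)\lambda}\Bigr)\,,
\end{equation}
and put $\tau(a):=z(a)+a-m-1$. Define $f$ on $\Lol(m,a)$ to be $\sin((j+\tau(a))t)$ at the path vertex at distance $j$ from the root, and $\sin(zt)/(1-(a-1)\lambda)$ at the other $a-1$ vertices of the clique. Then $f$ satisfies \eqref{eq:eigen}; at the vertex where the path meets the clique, that equation is \eqref{eq:secular}.

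We have $\tau(a)\ge0$, since otherwise $f^+$ would contradict $\lambda\le\theta_m$ or Fact \ref{fact:leaf}. If $\tau(a)=0$, then $\lambda$ is the least Dirichlet eigenvalue of the lollipop. If $\tau(a)>0$, then $\lambda$ is smaller than that eigenvalue, and $-Q(f)/f(\partial)^2=\sin t\,\cot(\tau(a)t)$, which decreases as $\tau(a)$ increases. So in both cases of the proposition, the clique size $a$ of $J$ minimizes $\tau(a)$. Also $\tau(a)=\tau+O(m^{-3})$, and $z=(1/3+o(1))m$.

Equation \eqref{eq:secular} says that $\Psi(a,z)=1/\lambda$, where
\[
\Psi(a,z):=z(a-1)+\frac{z(a-1)^2}{1-(a-1)\lambda}+\frac{1-z\sin t\,\cot(zt)}\lambda
\]
is increasing in $z$. Since $z(a\pm1)\ge z(a)\mp1$, we obtain
\begin{equation}\label{eq:localopt}
\Psi(a\pm1,z\mp1)\le\Psi(a,z)\,.
\end{equation}
Using $x\cot x=1-x^2/3-x^4/45-\cdots$ and $t^2=2\lambda+O(\lambda^2)$, we find
\begin{equation}\label{eq:Psi}
\Psi(a,z)=za(a-1)+\tfrac23z^2+\lambda\bigl(z(a-1)^3+\tfrac4{45}z^4\bigr)+O(1)\,,
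\end{equation}
where the error term changes by $O(1/m)$ when $a$ and $z$ change by $1$. Put $\xi:=2z-a-5/3$. On passing from $(a,z)$ to $(a+1,z-1)$, the first two terms of \eqref{eq:Psi} change by exactly $(a-\frac23)\xi-\frac49$. The third changes by $\lambda(3a^2z-a^3-\frac{16}{45}z^3)+o(1)=\frac{41}{45}+o(1)$. So \eqref{eq:localopt} becomes
\[
\bigl(a-\tfrac23\bigr)\xi+\tfrac7{15}+o(1)\le0\le\bigl(a-\tfrac53\bigr)(\xi+3)+\tfrac7{15}+o(1)\,,
\]
that is, $(0.7+o(1))/m\le-\xi\le3+(0.7+o(1))/m$. Since $-\xi=3a-2m-\frac13-2\tau(a)$, this proves \eqref{eq:cliquesize}.

In case (a), $a+z=m+1$ and $a=\frac23(m+1)+O(1)$. Then \eqref{eq:Psi} gives
\[
1/\theta_m=\tfrac4{27}(m+1)^3-\tfrac4{27}(m+1)^2+O(m)=\tfrac4{27}\bigl(m+\tfrac23\bigr)^3+O(m)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:base}]
Put $\rho_0:=2+2\cos(\pi/k)$, the largest eigenvalue of the combinatorial Laplacian $D_H-A_H$ of the path. For the cycle, $\rho_H=\rho_0-2\lambda$ if $k$ is odd, and $\rho_H=4-2\lambda$ if $k$ is even. For the path, the matrix is $D_H-A_H-2\lambda I$ plus $\lambda$ times the projection onto the two ends. After alternating signs it is nonnegative and irreducible, so its top eigenvector has no zero entry, and the same holds at $\lambda=0$. Hence $\rho_0-2\lambda<\rho_H\le\rho_0$ for the path. Its absolute row sums are at most $4-2\lambda$, with strict inequality at the ends, so also $\rho_H<4-2\lambda$. This proves the comparison among graphs of maximum degree at most $2$. The claim about eigenvectors holds for the cycle by symmetry.

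Suppose that $H$ has maximum degree $d\ge3$. The largest eigenvalue of $D_H-A_H$ does not increase on passing to a subgraph, and it is $d+1$ for a star with $d$ edges. So $\rho_H\ge d+1-\lambda d$. This exceeds $\rho_0$ if $d\ge4$ or $k=4$. If $d=3$ and $k\ge5$, then $H$ contains a star with three edges, one of which is extended by a further edge. Assign $6$ to the center, $-2$ to each adjacent leaf, and $-3,1$ along the long arm. The Rayleigh quotient is $25/6$, so $\rho_H\ge25/6-3\lambda>\rho_0$.
\end{proof}

\end{document}
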